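\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\inv}{^{-1}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}

\begin{document}

\title{Commutators in contraction groups\\ and the Tits core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caprace, Reid and Willis proved that a dense subgroup of a totally disconnected locally compact group contains the \textbf{Tits core} as soon as it is normalised by it. We give a short proof of this theorem which assumes no structure theory beyond van Dantzig's theorem. A minimality argument produces a compact group of contracted elements, by which any small perturbation of an element $g$ can be conjugated so as to have the same contraction group as $g$. A covering argument then shows that every element in the closure of a contraction group is a single commutator with the contracting element.
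\end{abstract}

\section{Introduction}

Let $\mathbf G$ be a simple algebraic group over a field $k$, and consider the subgroup of $\mathbf G(k)$ generated by the unipotent radicals of the parabolic $k$-subgroups. By a classical theorem of J.~Tits \cite{Tits64}, with a few exceptions over very small fields, this group lies in every non-central subgroup that it normalises.

P.-E.~Caprace, C.~Reid and G.~Willis \cite{CRW} found a counterpart for an arbitrary totally disconnected locally compact (\tdlc) group $G$. The part of the unipotent radicals is played by the \textbf{contraction groups}
\[
\con(g)=\{x\in G \mid g^nxg^{-n}\to 1 \text{ as } n\to+\infty\},
\]
and the abstract subgroup
\[
G^\dagger=\langle\, \overline{\con(g)} \mid g\in G\,\rangle
\]
is called the \textbf{Tits core} of $G$. Our purpose is to give an elementary proof of their main result.

\begin{thm}[{\cite[Theorem~1.1]{CRW}}]\label{thm:main}
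In any \tdlc group $G$, every dense subgroup normalised by $G^\dagger$ contains $G^\dagger$.
\end{thm}

As observed in \cite{CRW}, it follows that $G^\dagger$ lies in all dense subnormal subgroups, and that a non-trivial Tits core of a topologically simple group is abstractly simple. A relative form of the theorem was later obtained by Reid \cite[\S1.2]{Reid}, in work that builds on \cite{CRW}.

The proof in \cite{CRW}, the only one known to us, has two halves. The first compares the contraction groups of nearby elements. It relies on tidy subgroups \cite{Willis94} and on the decomposition $U_{--}=\con(g)U_0$ of Baumgartner--Willis \cite[Proposition~3.16]{BW}, which Jaworski \cite{Jaworski} extended to non-metrisable groups. The second shows that the abstract normal closure of $g$ contains $\overline{\con(g)}$. It relies on the factorisation of $\overline{\con(g)}$ as the product of $\con(g)$ and the nub \cite[Corollary~3.30]{BW}, on a result about the nub \cite[Proposition~7.1]{WilNub}, and on the Tree Representation Theorem \cite[Theorem~4.2]{BW}.

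We keep the division into two halves, but use none of these results. The two statements we need are the following.

\begin{thm}\label{thm:nearby}
Let $G$ be a \tdlc group, let $g\in G$ and let $V$ be a compact open subgroup of $G$. Then $V$ has an open subgroup $U$ with the following property: for each $d\in gU$ there is $t\in U\cap\con(g\inv)$ such that $\con(t\inv dt)=\con(g)$.
\end{thm}

\begin{prop}\label{prop:commutator}
Let $G$ be a \tdlc group and let $h\in G$. Every element of $\overline{\con(h)}$ has the form $yhy\inv h\inv$ with $y\in\overline{\con(h)}$.
\end{prop}

The statement of Theorem~\ref{thm:nearby} is due to Caprace--Reid--Willis \cite[Lemma~3.1 and Corollary~3.2]{CRW}, and so is the induction that constructs $t$. The simplification lies in the reason why $t$ can be found in $\con(g\inv)$: one application of Zorn's lemma (Lemma~\ref{lem:minimal}) takes the place of the theorems of Baumgartner--Willis and Jaworski, and metrisability never comes into question. Proposition~\ref{prop:commutator} is an explicit form of the conclusion of \cite[Proposition~4.1]{CRW}. We prove it by a direct compactness argument, in which neither the nub nor a tree appears. Theorem~\ref{thm:main} follows from the two statements in a few lines.

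\section{Preliminaries}

All topological groups are Hausdorff. The only result we quote is van Dantzig's theorem \cite{vD}: \emph{the compact open subgroups of a \tdlc group form a base of identity neighbourhoods}. Passing to normal cores, one sees that the open normal subgroups of a compact \tdlc group also form such a base.

If $L$ is a closed subgroup of a topological group and $(K_i)$ is a chain of compact subsets, then
\begin{equation}\label{eq:chain}
\bigcap_i LK_i=L\bigcap_i K_i .
\end{equation}
Indeed, if $x$ belongs to the left side, the compact sets $Lx\cap K_i$ are non-empty and nested, so they have a common point.

Given a continuous endomorphism $f$ of a \tdlc group $H$ and a compact open subgroup $V$ of $H$, we write
\[
V_-=\{x\in H\mid f^n(x)\in V \text{ for all } n\ge 0\}.
\]
This is a compact subgroup, and $f(V_-)\le V_-$. The next lemma is a variant of the first step in Willis's tidying procedure (see \cite{Willis94}, and \cite{WilEndo} for endomorphisms).

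\begin{lem}\label{lem:index}
There is a compact open subgroup $U$ of $H$ such that $V_-\le U\le V$ and $U\subseteq f^m(U)V_-$ for all $m\ge1$.
\end{lem}

\begin{proof}
The compact open subgroups $V_k=\{x \mid f^n(x)\in V \text{ for } 0\le n\le k\}$ decrease to $V_-$. We have $f(V_{k+1})\le V_k$, and an element $x\in V_{k+1}$ lies in $V_{k+2}$ exactly when $f(x)\in V_{k+1}$. So $f$ induces injections of finite coset spaces
\[
V_{k+1}/V_{k+2}\longrightarrow V_k/V_{k+1}.
\]
The sizes of these spaces cannot drop for ever, so there is $l$ such that the injections are onto for all $k\ge l$. Put $U=V_l$. Then $V_k\subseteq f(U)V_{k+1}$ for $k\ge l$. Hence $U\subseteq f(U)V_k$ for all $k\ge l$, and \eqref{eq:chain} gives $U\subseteq f(U)V_-$. Since $f(V_-)\le V_-$, iterating this inclusion proves the lemma.
\end{proof}

\section{Contraction groups of nearby elements}

In this section we prove Theorem~\ref{thm:nearby}, with $G$, $g$ and $V$ as in its statement. The conjugating elements will be taken from the group $A$ of the following lemma.

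\begin{lem}\label{lem:minimal}
There are compact subgroups $A\le U\le V$, with $U$ open, such that
\[
g\inv Ag\le A,\qquad gU\subseteq UgA,\qquad A\le\con(g\inv).
\]
\end{lem}

\begin{proof}
Let $f(x)=g\inv xg$, and let $U$ be given by Lemma~\ref{lem:index}. Call a closed subgroup $A$ of $U$ \textbf{admissible} if
\[
f(A)\le A\qquad\text{and}\qquad U\subseteq f(U)A.
\]
These are the first two of the three required conditions. The group $V_-$ is admissible, and by \eqref{eq:chain} so is the intersection of any chain of admissible subgroups. By Zorn's lemma there is a minimal admissible subgroup $A$. We show that $A\le \con(g\inv)$.

Let $W$ be an open normal subgroup of $A$, and form $W_-$ with respect to the endomorphism $f|_A$; it is a closed normal subgroup of $A$. By Lemma~\ref{lem:index}, applied now inside $A$, the descending subgroups $f^m(A)W_-$ all contain one and the same open subgroup of $A$. That subgroup has finite index, so for some $m$ we have
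\[
f^m(A)\le f^{m+1}(A)W_-.
\]
Equivalently, $A=f(A)B$, where $B=\{a\in A\mid f^m(a)\in W_-\}$. Now $B$ is a closed subgroup with $f(B)\le B$, and
\[
U\subseteq f(U)A=f(U)f(A)B=f(U)B.
\]
So $B$ is admissible, and $B=A$ by minimality. This says that $f^n(A)\le W$ for all $n\ge m$. As $W$ was arbitrary, $A\le\con(g\inv)$.
\end{proof}

The stabilisation used above is akin to the descending chain condition for group shifts (compare \cite{Kitchens}). For a treatment of contraction groups in non-metrisable groups by transfinite induction, following \cite{Jaworski}, see \cite{BGT}.

We now run the induction of \cite[Lemma~3.1]{CRW}, which refines \cite[Lemma~14]{Willis94}, inside $A$. It is a shadowing argument; see \cite{Peng} for that point of view.

\begin{proof}[Proof of Theorem~\ref{thm:nearby}]
Take $U$ and $A$ as in Lemma~\ref{lem:minimal}, and let $d\in gU$. We claim that the nested compact sets
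\[
T_n=\{t\in A\mid d^kt\in Ug^k \text{ for } 0\le k\le n\}
\]
are non-empty. Clearly $T_0=A$. If $t\in T_n$, then
\[
d^{n+1}t\in gUg^n\subseteq UgAg^n=Ug^{n+1}(g^{-n}Ag^n),
\]
so $d^{n+1}tb\in Ug^{n+1}$ for some $b\in g^{-n}Ag^n\le A$. For $0\le k\le n$ we have $g^kbg^{-k}\in A\le U$, and therefore $d^ktb\in Ug^kb=Ug^k$. Thus $tb\in T_{n+1}$, and the claim follows.

Choose $t\in\bigcap_nT_n$, so that $t\in U\cap\con(g\inv)$, and put $h=t\inv dt$. For all $n\ge0$ we have $h^n=u_ng^n$ with $u_n\in U$. Hence, for $x\in G$,
\[
h^nxh^{-n}=u_n(g^nxg^{-n})u_n\inv .
\]
The open normal subgroups of $U$ form a base of identity neighbourhoods in $G$, so $h^nxh^{-n}\to1$ if and only if $g^nxg^{-n}\to1$. That is, $\con(h)=\con(g)$.
\end{proof}

\section{Commutators and dense subgroups}

Write $f$ for conjugation by $h$. For $x\in\con(h)$, the equation $x=yf(y)\inv$ has a familiar telescoping solution, the infinite product $y=xf(x)f^2(x)\cdots$. In order to pass to the closure of $\con(h)$, we show that these solutions stay in a compact set when $x$ does. For the nub, which is already compact, compare \cite[Proposition~7.1]{WilNub}.

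\begin{proof}[Proof of Proposition~\ref{prop:commutator}]
Let $C=\con(h)$ and $H=\overline C$, and let $f$ be the automorphism $x\mapsto hxh\inv$ of $H$. Fix a compact open subgroup $V$ of $H$ and a coset $X$ of $V$ in $H$. It is enough to show that every element of $X$ equals $yf(y)\inv$ for some $y\in H$.

Since $C$ is dense in $H$, the open sets $Xc$ with $c\in C$ cover $H$. As $Xf(X)$ is compact, there is a finite set $F\subseteq C$, containing $1$, such that $Xf(X)\subseteq XF$. It follows that
\begin{equation}\label{eq:products}
Xf(X)\cdots f^n(X)\subseteq XFf(F)\cdots f^{n-1}(F)\qquad(n\ge1);
\end{equation}
to pass from $n$ to $n+1$, apply $f$, multiply on the left by $X$, and use $Xf(X)\subseteq XF$ again. Because $F$ is a finite subset of $C$, there is $m$ such that $f^n(F)\subseteq V$ for all $n>m$. So all the sets in \eqref{eq:products} lie in the compact set
\[
K=XFf(F)\cdots f^m(F)V\subseteq H.
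\]

Let $x\in X\cap C$. The elements $y_n=xf(x)\cdots f^n(x)$ belong to $K$ and satisfy
\[
y_n\inv xf(y_n)=f^{n+1}(x)\longrightarrow 1.
\]
If $y\in K$ is a cluster point of $(y_n)$, then $y\inv xf(y)=1$, that is, $x=yf(y)\inv$. Thus the compact set $\{yf(y)\inv\mid y\in K\}$ contains $X\cap C$. Since $X\cap C$ is dense in $X$, it contains $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be a dense subgroup normalised by $G^\dagger$, and let $g\in G$. Take $U$ as in Theorem~\ref{thm:nearby} and choose $d\in D\cap gU$. We obtain $t\in\con(g\inv)\le G^\dagger$ such that $h=t\inv dt$ satisfies $\con(h)=\con(g)$. Since $t$ normalises $D$, we have $h\in D$. By Proposition~\ref{prop:commutator}, each $x\in\overline{\con(g)}$ can be written as $x=(yhy\inv)h\inv$ with $y\in\overline{\con(g)}\le G^\dagger$. Since $y$ normalises $D$, we have $x\in D$. So $D$ contains $\overline{\con(g)}$ for every $g\in G$, and hence contains $G^\dagger$.
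\end{proof}

\begin{rem*}
The same argument yields Reid's relative theorem \cite[\S1.2]{Reid}. Let $D$ be any subgroup of $G$ and let $g\in\overline D$. Suppose only that $D$ is normalised by $V\cap\con(g\inv)$ and by $V\cap H$, where $H=\overline{\con(g)}$ and $V$ is some compact open subgroup of $G$. Then $H\le D$. Indeed, Theorem~\ref{thm:nearby} again provides $h\in D$ with $\con(h)=\con(g)$. Every element of $\con(h)$ is conjugated into $V\cap H$ by a power of $h$, so $\con(h)$ normalises $D$. Therefore so does $H=\con(h)(V\cap H)$, and we conclude by Proposition~\ref{prop:commutator} as before.
\end{rem*}

\end{document}
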